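\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\crit}{\mathrm{crit}\,}
\newcommand{\rs}{\mu_{\mathrm{rs}}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}

\title{Rabinowitz Floer homology and the extended\\ phase space: a proof by continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbondandolo and Merry that the Rabinowitz Floer complex of $H$ is isomorphic to the Floer complex of the Hamiltonian $\tau H$ on $M\times T^*\R$.

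\tableofcontents
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Let $(M,\omega=d\lambda)$ be an exact symplectic manifold which is convex at infinity, and let $H$ be a Hamiltonian whose zero level $\Sigma$ is of restricted contact type; Section \ref{setting} lists the precise assumptions. Put $\T=\R/\Z$. Cieliebak and Frauenfelder \cite{cf09} attached to the functional
\[
\mathcal{A}_H(x,\tau)=\int_\T x^*\lambda-\tau\int_\T H(x)\,dt,\qquad (x,\tau)\in C^\infty(\T,M)\times\R,
\]
the Rabinowitz Floer complex $RF(H,f)$ over $\Z_2$. Its generators are the critical points of a Morse function $f$ on $\K:=\crit\mathcal{A}_H$. Its differential counts cascades, made of gradient lines of $f$ for a metric $g$ and of solutions $u:\R\times\T\to M$, $\eta:\R\to\R$ of
\begin{equation}\label{rf}
\partial_su+J_t(u,\eta)\bigl(\partial_tu-\eta X_H(u)\bigr)=0,\qquad \eta'=\int_\T H(u)\,dt.
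\end{equation}

Following a suggestion of Oancea, Abbondandolo and Merry \cite{am18} compared this complex with the fixed period Floer complex of
\[
\tilde H(x,\tau,\sigma)=\tau H(x)\qquad\text{on}\qquad \tilde M=M\times T^*\R,\quad \tilde\lambda=\lambda-\sigma\,d\tau .
\]
Translations of $\sigma$ define an action of the dual line $\R^*$ which preserves $\tilde H$, and the 1-periodic orbits of $\tilde H$ modulo this action are the points of $\K$. The Floer equation for $(u,\eta,\zeta):\R\times\T\to\tilde M$ is
\begin{equation}\label{ext}
\begin{gathered}
\partial_su+J_t(u,\eta)\bigl(\partial_tu-\eta X_H(u)\bigr)=0,\\
\partial_s\eta+\partial_t\zeta=H(u),\qquad \partial_s\zeta-\partial_t\eta=0.
\end{gathered}
\end{equation}
We give a new proof of the two main results of \cite{am18}.

\begin{mainthm}\label{one}
For generic $(J,g)$, counting cascades of finite energy solutions of \eqref{ext} modulo $\R^*$ defines a complex $F(\tilde H,f)$ over $\Z_2$. It is $\Z$-graded if $c_1(TM)$ vanishes on tori.
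\end{mainthm}

\begin{mainthm}\label{two}
Let $(J,g)$ be regular for both \eqref{rf} and \eqref{ext}, as is generically the case. Then there is an isomorphism of complexes
\[
\Phi:RF(H,f)\to F(\tilde H,f)
\]
such that $\Phi-\mathrm{id}$ strictly lowers the action. If $c_1(TM)$ vanishes on tori, $\Phi$ has degree zero.
\end{mainthm}

In \cite{am18}, the map $\Phi$ counts solutions of a hybrid problem, in which a half-cylinder solving \eqref{rf} is matched with a half-cylinder solving \eqref{ext}. This is a Lagrangian boundary value problem coupled with an ODE, and it needs boundary estimates and an index computation of its own. We show that the hybrid problem can be dispensed with.

Write a loop $\tau$ as $a+p$, where $a$ is its mean, and use the $\R^*$-action to replace $\sigma$ by a loop $q$ of mean zero. In the action functional of $\tilde H$, put a factor $\theta\in[0,1]$ on the term which couples $p$ to $H$:
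\begin{equation}\label{family}
\A_\theta(x,a,p,q)=\mathcal{A}_H(x,a)-\int_\T q\,p'\,dt-\theta\int_\T p\,H(x)\,dt .
\end{equation}
For $\theta=1$ the gradient equation is \eqref{ext}. For $\theta=0$ it splits into \eqref{rf} and the Cauchy--Riemann equation for $q+ip$, which forces $p=q=0$. Both factors $p$ and $H(x)$ of the coupling term are bounded by a multiple of $\|\nabla\A_\theta\|$, and hence
\[
|\partial_\theta\A_\theta|\le c\,\|\nabla\A_\theta\|^2 .
\]
So if $\theta$ moves slowly from $0$ to $1$, the action still decreases along every non-constant trajectory. The continuation map is then triangular with ones on the diagonal, and Theorem \ref{two} follows. The same splitting shortens the estimates behind Theorem \ref{one}: the function $q+ip$ is the convolution of a bounded function with an integrable kernel, and $a$ can then be bounded as in Rabinowitz Floer theory.

\paragraph{Earlier work.} The bound on $a$ and the use of slow homotopies come from \cite{cf09}. That the mean of $\eta$ in \eqref{ext} obeys the ODE in \eqref{rf} was noticed in \cite{am18}. The closest relative of \eqref{family} known to us is due to Frauenfelder \cite{fra23}. For systems of several particles, he interpolates between the Rabinowitz functional and an averaged version of it without changing critical points or critical values, and concludes that the homologies agree. Obtaining chain isomorphisms from triangularity is a familiar device \cite{cr03,as06,am18}. Our transversality argument is a condensed form of the one developed in \cite{fhs95,bo10,am18}, and the equality of the two gradings is due to Bourgeois and Oancea \cite{bo13}; we include proofs of both.

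No result of \cite{am18} is used. Like that paper, we do not reprove the general analysis of Morse--Bott Floer theory, namely exponential convergence, breaking and gluing. What we take from it is stated as (F1) and (F2) in Section \ref{complexes}.

\numberwithin{equation}{section}

\section{A family of Floer equations}

\subsection{The setting}\label{setting}

We define $X_H$ by $\imath_{X_H}\omega=-dH$ and make the same assumptions as \cite{am18}.
\begin{enumerate}[(i)]
\item The complement of a compact set $M_0\subset M$ is $\Sigma_\infty\times(r_0,\infty)$ with $\omega=d(r\alpha_\infty)$, where $(\Sigma_\infty,\alpha_\infty)$ is a closed contact manifold.
\item $H$ is a positive constant outside $M_0$, the level $\Sigma=H^{-1}(0)$ is non-empty and regular, and $\lambda(X_H)>0$ on $\Sigma$.
\item The flow of the Reeb field $R$ of $\alpha=\lambda|_\Sigma$ is Morse--Bott.
\end{enumerate}
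The set $\K$ consists of the pairs $(x,a)$ with $x(\T)\subset\Sigma$ and $x'=aX_H(x)$. Assumption (iii) enters through its usual consequence: for any choice of $H$ defining $\Sigma$, the set $\K$ is a union of manifolds whose tangent spaces are the kernels of the Hessian of $\mathcal{A}_H$. On $\K$ the action equals $a\int_\T\lambda(X_H(x))\,dt$. By the Arzel\`a--Ascoli theorem, each bounded action interval thus contains finitely many components of $\K$, all of them compact.

Let $\J$ be the space of smooth families $J=\{J_t(\cdot,\tau)\}_{(t,\tau)\in\T\times\R}$ of almost complex structures on $M$ with the following properties. Each $\omega(J_t\cdot,\cdot)$ is a Riemannian metric. Each $C^\ell$-norm of $J_t(\cdot,\tau)$ is bounded uniformly in $\tau$. Outside $M_0$, the structure $J$ is independent of $(t,\tau)$ and satisfies $dr\circ J=r\alpha_\infty$. We put
\[
c=c(J):=1+\sup|dH|<\infty,
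\]
where the supremum runs over $M$ and over all the metrics of the family.

\subsection{The functionals $\A_\theta$}

For a function $h$ on $\T$ let $h^\circ=h-\int_\T h\,dt$. The functional \eqref{family} is defined on quadruples $\bx=(x,a,p,q)$, where $x$ is a loop in $M$, $a\in\R$, and $p,q:\T\to\R$ have mean zero. Set $\tau=a+\theta p$. We use the $L^2$-metric given by $J_t(x,\tau)$ on the first factor and the standard metrics on the others. Then
\begin{equation}\label{grad}
\nabla\A_\theta(\bx)=\Bigl(J_t(x,\tau)\bigl(x'-\tau X_H(x)\bigr),\ -\int_\T H(x)\,dt,\ \ q'-\theta H(x)^\circ,\ -p'\Bigr).
\end{equation}

\begin{lem}\label{key}
For every $\bx$ and every $\theta\in[0,1]$,
\begin{gather}
\max\bigl\{\|H(x)\|_\infty,\ \|p\|_\infty,\ \|q\|_\infty\bigr\}\le c\,\|\nabla\A_\theta(\bx)\|,\label{key1}\\
|\partial_\theta\A_\theta(\bx)|\le c\,\|\nabla\A_\theta(\bx)\|^2.\label{key2}
\end{gather}
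\end{lem}

\begin{proof}
Let $\gamma=\|\nabla\A_\theta(\bx)\|$, and recall that $\|h^\circ\|_\infty\le\|h'\|_{L^2}$. Since $(H\circ x)'=dH(x'-\tau X_H)$, the first component of \eqref{grad} gives $\|H(x)^\circ\|_\infty\le(c-1)\gamma$. The other three components now give $\|H(x)\|_\infty\le c\gamma$, $\|q\|_\infty\le c\gamma$ and $\|p\|_\infty\le\gamma$, in this order. Finally, $\partial_\theta\A_\theta=-\int_\T pH(x)\,dt$.
\end{proof}

We identify $(x,a)\in\K$ with $(x,a,0,0)$.

\begin{lem}\label{bott}
For every $\theta$, the critical set of $\A_\theta$ is $\K$, we have $\A_\theta=\mathcal{A}_H$ on $\K$, and the Hessian of $\A_\theta$ at $\bx\in\K$ has kernel $T_\bx\K$.
\end{lem}

\begin{proof}
The first two claims follow from \eqref{grad} and \eqref{key1}. Suppose that the linearisation of \eqref{grad} annihilates $(\dot x,\dot a,\dot p,\dot q)$. The last component gives $\dot p=0$. The first two then say that $(\dot x,\dot a)\in T_\bx\K$. Hence $dH(x)\dot x=0$, and the third gives $\dot q=0$.
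\end{proof}

\subsection{The gradient equation}

\begin{defn}
A \emph{datum} consists of:
\begin{enumerate}[\upshape(a)]
\item a smooth path $(J^s)_{s\in\R}$ in $\J$, with bounds uniform in $s$, which equals $J^0$ for $s\le0$ and $J^1$ for $s\ge1$;
\item a smooth function $\theta:\R\to[0,1]$ such that $\theta'$ has compact support in $(-\infty,0)$, the limits $\theta(\pm\infty)$ lie in $\{0,1\}$, and $|\theta'|\le 1/(2c(J^0))$.
\end{enumerate}
The data $(0,J)$ and $(1,J)$, in which nothing depends on $s$, are called \emph{autonomous}.
\end{defn}

The negative gradient equation of a datum, for $\bu=(u,a,p,q)$ and $\eta:=a+\theta p$, is
\begin{equation}\label{flow}
\begin{gathered}
\partial_su+J^s_t(u,\eta)\bigl(\partial_tu-\eta X_H(u)\bigr)=0,\\
a'=\int_\T H(u)\,dt,\qquad \overline\partial(q+ip)=i\theta H(u)^\circ,
\end{gathered}
\end{equation}
where $\overline\partial=\partial_s+i\partial_t$. By a \emph{solution} we always mean one defined for all $s\in\R$ whose energy $\int_\R\|\bu'\|^2ds$ is finite. Along a solution, the derivative of the action is $-\|\bu'\|^2+\theta'\partial_\theta\A_\theta$. So \eqref{key2} gives
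\begin{equation}\label{mono}
-\tfrac32\|\bu'(s)\|^2\le\frac{d}{ds}\A_{\theta(s)}(\bu(s))\le-\tfrac12\|\bu'(s)\|^2 .
\end{equation}
In particular, each solution has bounded action. The following is proved in Section \ref{estimates}.

\begin{prop}\label{bounds}
Given a datum and $A>0$, there is $C>0$ such that every solution whose action stays in $[-A,A]$ satisfies
\[
u(\R\times\T)\subset M_0,\qquad |a|+|p|+|q|\le C .
\]
If $\theta\equiv0$, then $p=q=0$.
\end{prop}

All derivatives of these solutions are then uniformly bounded. Indeed, if the gradient of $(u,q+ip)$ blew up, rescaling would produce a non-constant holomorphic sphere in $M\times\C$, which exactness forbids. Elliptic bootstrapping applies as usual, because averaging over $\T$ is bounded on each Sobolev space of a finite cylinder.

For the datum $(1,J)$, equation \eqref{flow} is \eqref{ext} with $\zeta=q$. The mean of $\zeta$ is constant along any solution of \eqref{ext}, so the solutions for $(1,J)$ are exactly the finite energy solutions of \eqref{ext} modulo $\R^*$.

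For the datum $(0,J)$, the solutions are those of \eqref{rf}, by Proposition \ref{bounds}. The linearised operator is the direct sum of that of \eqref{rf} and of $\overline\partial$ acting on functions of mean zero. The second summand is invertible, also with exponential weights smaller than $2\pi$, since $i\partial_t$ has spectrum $2\pi\Z\setminus\{0\}$ on such functions. So it affects neither indices nor transversality.

\subsection{The two complexes}\label{complexes}

Fix a Morse function $f$ on $\K$ and a metric $g$ for which the negative gradient flow $\varphi$ of $f$ is Morse--Smale. The first general fact we use is the standard consequence of the uniform bounds above, the energy inequality \eqref{mono} and the Morse--Bott property:
\begin{itemize}
\item[(F1)] Every solution converges exponentially to points $\bu(\pm\infty)\in\K$. Every sequence of solutions with uniformly bounded action has a subsequence which converges to a broken solution.
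\end{itemize}

Fix an autonomous datum and $\bx^\pm\in\crit f$. A \emph{cascade} from $\bx^-$ to $\bx^+$ consists of non-constant solutions $\bu_1,\dots,\bu_k$, each taken up to translation in $s$, and of numbers $\ell_1,\dots,\ell_{k-1}\ge0$, such that
\begin{equation}\label{incidence}
\bu_1(-\infty)\in W^u(\bx^-),\qquad \bu_{j+1}(-\infty)=\varphi^{\ell_j}(\bu_j(+\infty)),\qquad \bu_k(+\infty)\in W^s(\bx^+).
\end{equation}
For $k=0$, a cascade is an unparametrised non-constant flow line of $\varphi$. We call the datum \emph{regular} if the linearised operator at each solution, with asymptotes free to move in $\K$, is onto, and the conditions \eqref{incidence} are transverse. Transversality is also required when some $\ell_j$ are fixed to be $0$, and when the first or last condition is omitted.

The second general fact comes from (F1) and gluing:
\begin{itemize}
\item[(F2)] For a regular datum, there are finitely many \emph{rigid} cascades from $\bx^-$ to $\bx^+$, that is, cascades in the zero-dimensional part of the moduli space. The one-dimensional strata fit together to form the interior of a compact 1-manifold. Its boundary consists of the pairs of rigid cascades from $\bx^-$ to $\bx$ and from $\bx$ to $\bx^+$, with $\bx\in\crit f$.
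\end{itemize}
For (F1) and (F2) see \cite[Appendix A]{fra04}, \cite{bo09} and \cite{cf09}. In Section \ref{generic} we prove:

\begin{prop}\label{reg}
The data $(0,J)$ and $(1,J)$ are regular for a residual set of $J\in\J$. When $g$ is allowed to vary, they are regular for a residual set of pairs $(J,g)$.
\end{prop}

Let $\mathcal{C}$ be the space of formal $\Z_2$-sums of critical points of $f$ whose actions are bounded from above. For a regular autonomous datum, let the matrix entry of $\partial:\mathcal{C}\to\mathcal{C}$ at $(\bx^-,\bx^+)$ be the parity of the number of rigid cascades. Cascades do not raise the action, and a bounded action interval contains finitely many generators, so $\partial$ is well defined. By (F2), $\partial^2=0$. We denote this complex by $\mathcal{C}(\theta,J)$. By the description of the autonomous solutions given above,
\[
\mathcal{C}(0,J)=RF(H,f),\qquad \mathcal{C}(1,J)=F(\tilde H,f).
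\]

\subsection{Gradings}

Let $\bx=(x,a)\in\K$ and fix a symplectic trivialisation of $x^*TM$. Let $\rs(\bx)$ be the Robbin--Salamon index \cite{rs93} of the linearised flow of $\tilde H$ along the orbit $(x,a,0)$, with the sign convention of \cite{am18}. Near $\Sigma$, write $M=\Sigma\times(1-\varepsilon,1+\varepsilon)$ with $\lambda=r\alpha$. The \emph{transverse index} of $\bx$ is the Robbin--Salamon index along $x$ of the linearised Reeb flow, extended by the identity on $\partial_r$. In Section \ref{indexsec} we prove:

\begin{prop}\label{index}
The number $\rs(\bx)$ equals the transverse index of $\bx$. For any datum, the solutions running from a component $K^-$ of $\K$ to a component $K^+$ are the zeros of a Fredholm section, whose index at $\bu$ is
\[
\rs(\bu(-\infty))-\rs(\bu(+\infty))+\tfrac12(\dim K^-+\dim K^+).
\]
Here the trivialisations are chosen so as to extend over $u$.
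\end{prop}

Suppose that $c_1(TM)$ vanishes on tori. Trivialise $TM$ along one loop in each free homotopy class, making the constant choice in the trivial class, and transport these trivialisations along homotopies. For $\bx\in\crit f$ in the component $K$, put
\[
\mu(\bx)=\rs(\bx)-\tfrac12(\dim K-1)+\mathrm{ind}_f(\bx).
\]
This is the grading of $F(\tilde H,f)$ in \cite{am18}. The grading of $RF(H,f)$ is given by the same formula with the transverse index, so the two agree.

To find the dimension of a space of cascades, add the indices of the $k$ solutions, subtract $k$ for the translations, add $k-1$ for the $\ell_j$, and subtract the codimensions of the conditions \eqref{incidence}. The intermediate terms cancel and leave $\mu(\bx^-)-\mu(\bx^+)-1$. Hence $\partial$ has degree $-1$, and Theorem \ref{one} follows.

\section{The continuation isomorphism}\label{iso}

Consider a datum with $\theta(+\infty)=1$, and call $(\theta(-\infty),J^0)$ and $(1,J^1)$ its left and right ends. A \emph{continuation cascade} is defined by \eqref{incidence}, except that one member $\bu_m$ is distinguished. It is a solution for the given datum, it may be constant, and it is not taken up to translation. The members before it belong to the left end, and those after it to the right end. The datum is \emph{regular} if both ends are regular and continuation cascades are cut out transversally, in the same sense as before.

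Fact (F2) holds for continuation cascades in its usual form: a boundary point is a rigid continuation cascade, preceded by a rigid cascade of the left end or followed by one of the right end. No new kind of degeneration is involved. All long necks lie where the datum is autonomous, and there \eqref{flow} is either Floer's equation, or the product of \eqref{rf} with an invertible linear equation. On the remaining compact piece of the cylinder, the linearisation of \eqref{flow} differs from that of this product by a bounded operator of order zero, so the same elliptic estimates hold.

The next statement is proved in Section \ref{generic}, together with Proposition \ref{reg}.

\begin{prop}\label{reg2}
Fix $J^0$ and $\theta$, with $\theta(+\infty)=1$, such that the left end is regular. Then the datum is regular for a residual set of paths $(J^s)$ starting at $J^0$, the endpoint $J^1$ being free.
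\end{prop}

\begin{prop}\label{cont}
For a regular datum, counting rigid continuation cascades modulo $2$ gives an isomorphism of complexes
\[
\Psi:\mathcal{C}(\theta(-\infty),J^0)\to\mathcal{C}(1,J^1)
\]
such that $\Psi-\mathrm{id}$ strictly lowers the action. In the graded case $\Psi$ has degree zero.
\end{prop}

\begin{proof}
By \eqref{mono}, a continuation cascade from $\bx^-$ to $\bx^+$ can exist only if $\mathcal{A}_H(\bx^-)\ge\mathcal{A}_H(\bx^+)$. So $\Psi$ is well defined on $\mathcal{C}$, and it is a chain map by (F2). In the graded case, continuation cascades form a space of dimension $\mu(\bx^-)-\mu(\bx^+)$, since there is one translation fewer to divide by.

Suppose that the two actions are equal. By \eqref{mono}, the cascade then consists of $\bu_m$ alone, and $\bu_m$ is constant. The moduli space is therefore $W^u(\bx^-)\cap W^s(\bx^+)$. This is a single point if $\bx^-=\bx^+$. Otherwise it has no isolated points, because $\varphi$ acts freely on it.

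Thus $\Psi=\mathrm{id}+N$, where $N$ strictly lowers the action. The critical values form a closed discrete set, so in $\sum_{j\ge0}N^j$, applied to an element of $\mathcal{C}$, each generator receives finitely many contributions. This series is the inverse of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\theta_0$ pass from $0$ to $1$ on a compact subinterval of $(-\infty,0)$, with $|\theta_0'|\le1/(2c(J))$, and let $\theta_1\equiv1$. By Proposition \ref{reg2}, some path $(J^s)$ starting at $J$ forms a regular datum with each of $\theta_0$ and $\theta_1$. Proposition \ref{cont} gives isomorphisms
\[
RF(H,f)=\mathcal{C}(0,J)\ \xrightarrow{\ \Psi_0\ }\ \mathcal{C}(1,J^1)\ \xleftarrow{\ \Psi_1\ }\ \mathcal{C}(1,J)=F(\tilde H,f),
\]
and we take $\Phi=\Psi_1^{-1}\Psi_0$.
\end{proof}

\begin{rem}
By the invariance of Rabinowitz Floer homology \cite{cf09}, the homology of $F(\tilde H,f)$ is independent of $J$, $f$, $g$ and of the Hamiltonian defining $\Sigma$.
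\end{rem}

\section{A priori bounds}\label{estimates}

\begin{proof}[Proof of Proposition \ref{bounds}]
Choose $h>0$ so small that $\{|H|\le h\}\subset M_0$ and that $\beta:=\lambda(X_H)-H\ge h$ on this set. Let $\varepsilon=h/\sup_sc(J^s)$ and
\[
\mathcal{S}=\{s\in\R\mid \|\bu'(s)\|\le\varepsilon\}.
\]
By \eqref{mono} the energy is at most $4A$, so $\R\setminus\mathcal{S}$ has measure at most $4A/\varepsilon^2$. In particular, $\mathcal{S}$ is unbounded in both directions. By \eqref{key1},
\begin{equation}\label{good}
|H(u)|,\ |p|,\ |q|\ \le h\qquad\text{on }\mathcal{S}\times\T .
\end{equation}

\emph{The map $u$.} Where $u$ lies outside $M_0$, it is holomorphic for a structure of contact type, and so $\Delta(r\circ u)=|\partial_su|^2\ge0$. By \eqref{good}, $u(\mathcal{S}\times\T)\subset M_0$. The maximum principle on $[s_1,s_2]\times\T$, with $s_1,s_2\in\mathcal{S}$, shows that $u$ never leaves $M_0$.

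\emph{The functions $p$ and $q$.} The kernel
\[
G(s,t)=\tfrac12\bigl(\coth\pi(s+it)-\mathrm{sgn}\,s\bigr)
\]
is integrable on $\R\times\T$: its only pole is simple, and it decays exponentially. The distribution $\overline\partial G$ is the Dirac mass at the origin minus the Lebesgue measure of $\{0\}\times\T$. Since $H(u)^\circ$ has mean zero on every circle, the function
\[
q+ip-G*\bigl(i\theta H(u)^\circ\bigr)
\]
is holomorphic. It is bounded on $\mathcal{S}\times\T$ by \eqref{good}, hence everywhere by the maximum principle. So it is constant, and it vanishes because its mean is zero. Therefore
\[
|q+ip|\le 2\,\|G\|_{L^1}\|H\|_\infty\,\sup\theta .
\]

\emph{The function $a$.} The definition of $\A_\theta$ can be rewritten as
\[
a\int_\T\beta(u)\,dt=\A_\theta(\bu)-\int_\T\lambda\bigl(\partial_tu-\eta X_H(u)\bigr)\,dt-\theta\int_\T p\,\beta(u)\,dt+\int_\T q\,\partial_tp\,dt .
\]
For $s\in\mathcal{S}$, the right-hand side is uniformly bounded by \eqref{grad} and \eqref{good}, and the integral on the left is at least $h$. This bounds $a$ on $\mathcal{S}$. Every real number is within distance $4A/\varepsilon^2$ of $\mathcal{S}$, and $|a'|\le\|H\|_\infty$. So $a$ is uniformly bounded on $\R$.
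\end{proof}

\section{Indices and regularity}

We write $D_\bu$ for the linearisation of \eqref{flow} at $\bu$ with the asymptotes held fixed. It acts between Sobolev spaces with weight $e^{\delta|s|}$, where $\delta>0$ is small. By elliptic regularity and exponential decay, its kernel and cokernel may be computed in $L^2$-based spaces. In a unitary trivialisation of $u^*TM$,
\begin{equation}\label{form}
D_\bu=\frac{d}{ds}+L+S(s).
\end{equation}
Here $L$ acts as $i\partial_t$ on the variations of $u$ and of $q+ip$, and as $0$ on the variation of $a$. It is self-adjoint with compact resolvent. The operators $S(s)$ are bounded on $L^2$, and $L+S(\pm\infty)$ are the Hessians at the asymptotes.

\subsection{The index}\label{indexsec}

We recall two facts from \cite{rs95}; compare also \cite[Proposition 4]{bm04}. First, an operator of the form \eqref{form} is Fredholm if $\delta$ is smaller than the moduli of the non-zero eigenvalues of $L+S(\pm\infty)$, and its index depends only on these limits. Second, an ordinary Floer operator whose ends are given by symplectic paths $\Gamma^\pm$ has, with these weights, index
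\begin{equation}\label{std}
\rs(\Gamma^-)-\rs(\Gamma^+)-\tfrac12(\nu^-+\nu^+),\qquad \nu^\pm=\dim\ker(\Gamma^\pm(1)-I).
\end{equation}

\begin{proof}[Proof of Proposition \ref{index}]
By Lemma \ref{bott}, the kernels of the Hessians do not depend on $\theta$. Hence a single $\delta$ works for all $\theta\in[0,1]$, and we may deform $\theta$ to $1$ at both ends without changing the index. For $\theta=1$, the ordinary Floer operator of $\tilde H$ is the direct sum of our operator and of $d/ds$ acting on the mean of $\zeta$. With our weights $d/ds$ has index $-1$, and $\nu^\pm=\dim K^\pm+1$. So \eqref{std} gives
\[
\mathrm{ind}\,D_\bu=\rs(\bu(-\infty))-\rs(\bu(+\infty))-\tfrac12(\dim K^-+\dim K^+).
\]
Freeing the asymptotes adds $\dim K^-+\dim K^+$, and the index formula follows.

To identify $\rs(\bx)$, deform $H$ near $\Sigma$ linearly into $r-1$. The orbit is merely reparametrised, and $\nu$ stays constant by (iii), so $\rs(\bx)$ does not change. For $H=r-1$ the flow of $\tilde H$ is
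\[
(y,r,\tau,\sigma)\mapsto\bigl(\phi_R^{\tau t}(y),\,r,\,\tau,\,\sigma+t(r-1)\bigr).
\]
Its linearisation is the direct sum of the linearised Reeb flow on $\ker\alpha$ and of the path
\[
(v_1,v_2,v_3,v_4)\mapsto(v_1+tv_3,\ v_2,\ v_3,\ v_4+tv_2)
\]
in the frame $(R,\partial_r,\partial_\tau,\partial_\sigma)$. This path commutes with the antisymplectic involution $\mathrm{diag}(1,-1,1,-1)$. Antisymplectic conjugation reverses the sign of the index, so the path has index zero. Thus $\rs(\bx)$ is the transverse index in a trivialisation adapted to this splitting. A change of trivialisation shifts both numbers by the same amount.
\end{proof}

\subsection{Constant solutions}

\begin{lem}\label{constant}
For any datum, the linearised operator with free asymptotes is onto at every constant solution $\bx\in\K$.
\end{lem}

\begin{proof}
The index is $\dim T_\bx\K$, so it suffices to show that the kernel is $T_\bx\K$. Let $Q_\theta(\xi)=\frac12d^2\A_\theta(\bx)[\xi,\xi]$, and let $\mathcal{H}_s$ be the linearisation of the gradient at $\bx$ for the parameter $s$. Expanding \eqref{key2} to second order at $\bx$ gives $|\partial_\theta Q_\theta(\xi)|\le c\|\mathcal{H}_s\xi\|^2$.

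An element $\xi$ of the kernel solves $\xi'+\mathcal{H}_s\xi=0$, so as in \eqref{mono}
\[
\frac{d}{ds}Q_{\theta(s)}(\xi(s))\le-\tfrac12\|\xi'(s)\|^2 .
\]
At both ends $\xi$ tends to a vector in $T_\bx\K$, where $Q_\theta$ vanishes. Hence $\xi$ is constant.
\end{proof}

\subsection{Injective points}\label{injsec}

We use two unique continuation theorems.
\begin{itemize}
\item[(U1)] Two solutions of an equation $\partial_sv+J(s,t,v)\partial_tv=F(s,t,v)$, with $J^2=-I$, which agree on a non-empty open subset of a connected domain agree everywhere \cite[Proposition 3.1]{fhs95}.
\item[(U2)] Let $L$ be a symmetric operator in a Hilbert space, and let $\xi$ be a $C^1$ path in its domain with $\|\xi'+L\xi\|\le C\|\xi\|$. If $\xi$ vanishes at one point, it vanishes identically; see \cite{an67} or \cite[Section 7.1]{km07}.
\end{itemize}

Suppose that a solution, for any datum, has $\bu'(s_0)=0$. Then $\bx=\bu(s_0)$ lies in $\K$ and is itself a solution. In charts along $\bx$ and a suitable frame, the difference $\bu-\bx$ satisfies the inequality in (U2) near $s_0$, with $L$ as in \eqref{form}. So the set where $\bu=\bx$ is open and closed, and $\bu$ is constant. By \eqref{mono}, the action is therefore strictly decreasing along every non-constant solution.

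Now let $\bu_1,\dots,\bu_k$ be non-constant solutions for an autonomous datum $(\theta,J)$, such that $\bu_j(+\infty)$ and $\bu_{j+1}(-\infty)$ lie in the same component of $\K$. If $\theta=1$, we also allow $\bu_1$ to be a non-constant solution for a datum with right end $(1,J)$; in that case we restrict it to $(1,\infty)\times\T$. Let $Z$ be the disjoint union of the domains, and regard $u$ and $\eta$ as maps on $Z$. By strict monotonicity,
\begin{equation}\label{distinct}
\text{distinct circles $\{s\}\times\T$ of $Z$ carry distinct values of the action.}
\end{equation}
Put
\[
V=(t,u,\eta):Z\to\T\times M\times\R,\qquad O=\{z\in Z\mid \partial_su(z)\ne0,\ X_H(u(z))\ne0\}.
\]
Call $z\in Z$ \emph{injective} if $V(z_n)\to V(z)$ implies $z_n\to z$.

\begin{lem}\label{inj}
The open set $O$ meets every component of $Z$, and injective points are dense in $O$.
\end{lem}

\begin{proof}
Suppose that $O$ misses a component, and let $(x^+,a^+)$ be the limit of the solution at $+\infty$. For each $t$ we have $X_H(x^+(t))\ne0$, so the set of $s$ with $u(s,t)=x^+(t)$ is non-empty, open and closed. Thus $u\equiv x^+$ on this component. Then \eqref{flow} gives $\eta=a^+$ and $p=q=0$, contradicting \eqref{distinct}.

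Let $B$ be the union of $V(\{\partial_sV=0\})$ and of the finitely many loops to which $V$ converges at the ends of $Z$. This set is compact, and its two-dimensional Hausdorff measure vanishes by the area formula. The map $V$ is an immersion wherever $\partial_sV\ne0$. Hence $O'=O\setminus V^{-1}(B)$ is open and dense in $O$. If $z\in O'$ is not injective, then $V(z)=V(z')$ for some $z'\ne z$ at which $V$ is an immersion.

Suppose that a non-empty open subset of $O'$ has no injective point. It is then covered by countably many closed sets $P\cap V^{-1}(V(P'))$, where $P,P'\subset Z$ are disjoint closed rectangles near each of which $V$ is an embedding. By Baire's theorem, one of these sets contains an open rectangle $I\times I'\subset O'$. On it,
\[
V(s,t)=V(\psi(s,t),t)
\]
for a smooth function $\psi$ with $(\psi(s,t),t)\in P'$. Subtracting the first equation in \eqref{flow} at the two points gives
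\[
(\partial_s\psi-1)\,v+(\partial_t\psi)\,Jv=0,\qquad v:=(\partial_su)(\psi(s,t),t)\ne0 .
\]
So $\psi(s,t)=s+s_0$ for a constant $s_0$.

We thus have two solutions on $I\times\T$, the second one shifted by $s_0$, whose components $(u,\eta)$ agree on $I\times I'$. If $\theta=0$, then $\eta$ depends on $s$ only, and (U1) applied to the equation for $u$ shows that they agree on $I\times\T$. If $\theta=1$, then by \eqref{ext} their $\zeta$-components differ by a constant on $I\times I'$, and by (U1) they agree on $I\times\T$ up to the $\R^*$-action. In both cases their actions agree. By \eqref{distinct}, they come from the same component of $Z$ and $s_0=0$. This contradicts $P\cap P'=\emptyset$.
\end{proof}

\subsection{Generic regularity}\label{generic}

\begin{proof}[Proof of Propositions \ref{reg} and \ref{reg2}]
Let $\bu_1,\dots,\bu_k$ and $Z$ be as in Section \ref{injsec}. Let $Y$ be a variation of $J$, or, for Proposition \ref{reg2}, a variation of the path $(J^s)$ which fixes $J^0$. We claim that the universal linearised operator on the full cylinders,
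\begin{equation}\label{universal}
(\xi_1,\dots,\xi_k,Y)\mapsto\Bigl(D_{\bu_j}\xi_j+(YJ\partial_su_j,0,0,0)\Bigr)_{1\le j\le k},
\end{equation}
is onto.

Its range is closed, since the $D_{\bu_j}$ are Fredholm. Let $\bw$ annihilate the range. Then $\bw$ is a classical solution of the adjoint equations $D_{\bu_j}^*\bw=0$. Denote by $w$ its $TM$-component, by $\rho$ the sum of its $a$- and $p$-components, and by $\kappa$ its $q$-component. For every variation $Y$ of the structure $J$ used on $Z$, we have
\begin{equation}\label{orth}
\int_Z\langle Y(V)J\partial_su,w\rangle\,ds\,dt=0 .
\end{equation}
In the case of paths, this is seen by cutting $Y$ off on $[1-\varepsilon,1]$ and letting $\varepsilon\to0$.

Let $z\in O$ be injective, and suppose that $w(z)\ne0$. Since $X_H(u(z))\ne0$, the point $u(z)$ is interior to $M_0$, where $J$ may be varied freely. By \cite[Lemma 3.2.2]{ms04}, some $Y$ makes the integrand in \eqref{orth} positive at $z$. Multiplying $Y$ by a bump function concentrated near $V(z)$ contradicts \eqref{orth}. By Lemma \ref{inj}, it follows that $w=0$ on $O$.

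On $Z$, the $TM$-component of the adjoint equation has the form $\mathcal{D}w=\rho\,\nabla H(u)$, where $\mathcal{D}$ is a differential operator of Cauchy--Riemann type. Hence $\rho=0$ on $O$. In any component of $Z$, choose a rectangle $I\times I'\subset O$.
\begin{itemize}
\item If $\theta=0$, the $p$- and $q$-components of $\bw$ vanish, because the corresponding summand of $D_{\bu_j}$ is invertible. So $\rho$ depends on $s$ only and vanishes on $I$. By (U1), $w=0$ on $I\times\T$.
\item If $\theta=1$, the remaining adjoint equations are $\partial_s\rho-\partial_t\kappa=b(w)$ and $\partial_t\rho+\partial_s\kappa=0$, where $b$ is a pointwise linear form. So $\kappa$ equals a constant $\kappa_0$ on $I\times I'$. Since $(0,0,\kappa_0)$ solves the same system, (U1) gives $(w,\rho,\kappa)=(0,0,\kappa_0)$ on $I\times\T$. Finally $\kappa_0=0$, because $\kappa$ has mean zero.
\end{itemize}
Thus $\bw$ vanishes on a circle in each cylinder. By \eqref{form} and (U2), it vanishes on all of each cylinder. This proves the claim.

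The asymptotes were held fixed in \eqref{universal}. Consequently the universal space of such tuples is a Banach manifold, on which the evaluation map at all $2k$ ends is a submersion. Each condition in \eqref{incidence} can be met by moving an end of its own, so these conditions are transverse on the universal space. This remains true if some $\ell_j$ are fixed or some conditions are omitted.

For continuation cascades, the members before $\bu_m$ form a manifold which does not depend on the path, because the left end is fixed and regular. We apply the claim to the non-constant members among $\bu_m,\dots,\bu_k$. If $\bu_m$ is constant, it is regular by Lemma \ref{constant}; it is then a free point of $\K$, which accounts for the condition at its negative end. The only condition not yet covered is the last one in \eqref{incidence}, when $\bu_m$ is constant and $m=k$. It is transverse because the left end is regular and $\varphi$ is Morse--Smale. Cascades of the right end are covered by the claim as well.

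The Sard--Smale theorem for structures of class $C^\ell$, followed by Taubes' argument for passing to $C^\infty$ \cite[Section 3.2]{ms04}, now gives the residual sets. Here we use that there are countably many choices of asymptotic components, and that for each of them only a compact range of $\tau$ matters, by Proposition \ref{bounds}. The argument is unchanged if the Morse--Smale metric $g$ is included among the parameters.
\end{proof}

\end{document}
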